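\documentclass[11pt,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[british]{babel}
\usepackage{amsmath,amssymb,amsthm,enumerate,fullpage,hyperref}

\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\newcommand{\Perm}{\operatorname{Perm}}
\newcommand{\Bin}{\operatorname{Bin}}
\newcommand{\eps}{\varepsilon}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cD}{\mathcal{D}}

\title{The phase transition on the permutahedron at every scale}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Collares, Doolittle and Erde determined the order of the largest components in a random subgraph of the $n$-dimensional permutahedron when the edge probability differs from $1/n$ by a constant factor. We describe the whole of this phase transition. Writing $N=(n+1)!$, we show that there is a critical window of relative width $N^{-1/3}$, inside which the orders of the largest components have the same limit law as in the binomial random graph. Everywhere outside the window, and on both sides of it, we determine these orders asymptotically.

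The proofs apply to a class of transitive graphs which also contains the hypercube. There they establish the conjectured asymptotics for the largest subcritical component and for the second-largest supercritical component.
\end{abstract}
\maketitle

\section{Introduction}
For a graph $G$ and $p\in[0,1]$, let $G_p$ be the subgraph in which each edge of $G$ is kept independently with probability $p$, and let $L_1\ge L_2\ge\cdots$ be the orders of its components. Erd\H{o}s and R\'enyi~\cite{ER60} discovered that for the complete graph $K_N$ a giant component appears as $p$ passes $1/N$, and Ajtai, Koml\'os and Szemer\'edi~\cite{AKS82} proved that the hypercube $Q^n$ behaves similarly as $p$ passes $1/n$.

Our subject is the \emph{permutahedron} $\Perm(n)$, the Cayley graph of $S_{n+1}$ generated by the adjacent transpositions. It is $n$-regular and has $(n+1)!$ vertices. For $c>1$, let $\gamma(c)$ be the positive root of $\gamma=1-e^{-c\gamma}$. Collares, Doolittle and Erde proved the following.

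\begin{theorem}[\cite{CDE}]\label{t:CDE}
Let $c>0$ be fixed and $p=c/n$. Then with high probability (whp) in $\Perm(n)_p$,
\begin{enumerate}[$(i)$]
\item if $c<1$, then $L_1=\Theta(n\log n)$; and
\item if $c>1$, then $L_1=(1+o(1))\gamma(c)(n+1)!$ and $L_2=\Theta(n\log n)$.
\end{enumerate}
\end{theorem}

Diskin and Krivelevich~\cite{DK24} later gave general expansion conditions under which a regular graph has a unique giant component, and otherwise logarithmic components, for fixed $c>1$.

For $K_N$ far more is known. If $p=(1+\eps)/N$, then Bollob\'as~\cite{B84} and {\L}uczak~\cite{L90} showed that the transition takes place in the window $\eps=O(N^{-1/3})$, and they found the orders of the largest components outside it. Aldous~\cite{A97} found their limit law inside it. To describe these, let
\[
\Lambda=|\eps|^3N,\qquad I(\eps)=\eps-\log(1+\eps),\qquad W^\lambda(s)=B(s)+\lambda s-s^2/2,
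\]
where $B$ is a standard Brownian motion, and let $\zeta^\lambda_1\ge\zeta^\lambda_2\ge\cdots$ be the lengths of the excursions of $W^\lambda$ above its running minimum. Our main result is that this entire picture holds for the permutahedron.

\begin{theorem}\label{t:main}
Let $G=\Perm(n)$ and $N=|G|$. There is $p_c=\frac1n+O\bigl(\frac1{n^2}\bigr)$ with the following property. Let $p=(1+\eps)p_c$, where $\eps=\eps(n)$ and $1+\eps$ stays in a compact subset of $(0,\infty)$, and let $j\ge1$ be fixed.
\begin{enumerate}[$(i)$]
\item\label{i:sub} If $\eps N^{1/3}\to-\infty$, then whp
\[
L_j=(1+o(1))\frac{\log\Lambda}{I(\eps)}.
\]
\item\label{i:crit} If $\eps N^{1/3}\to\lambda\in\mathbb R$, then $N^{-2/3}(L_1,\dots,L_j)$ converges in distribution to $(\zeta^\lambda_1,\dots,\zeta^\lambda_j)$.
\item\label{i:sup} If $\eps N^{1/3}\to\infty$, then whp
\[
L_1=(1+o(1))\gamma(1+\eps)N\qquad\text{and}\qquad L_{j+1}=(1+o(1))\frac{\log\Lambda}{I(\eps)}.
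\]
\end{enumerate}
\end{theorem}

For fixed $c\ne1$ this sharpens both occurrences of $\Theta(n\log n)$ in Theorem~\ref{t:CDE} to $(1+o(1))\frac{n\log n}{c-1-\log c}$. When $\eps\to0$, the two expressions in~\eqref{i:sup} become $(2+o(1))\eps N$ and $(2+o(1))\eps^{-2}\log(\eps^3N)$.

We use only three properties of the permutahedron. Let $P$ be the transition matrix of the simple random walk on $G$.

\begin{theorem}\label{t:general}
The conclusion of Theorem~\ref{t:main} holds for every sequence of vertex-transitive $n$-regular graphs $G$ of order $N$ such that
\begin{enumerate}[\upshape({A}1)]
\item $\log N=O(n\log n)$;
\item the second-largest eigenvalue of $P$ is at most $1-g$, where $1\ge g\ge n^{-O(1)}$; and
\item for every $\kappa>0$ there is $j$ such that, for large $n$, all entries of $P^j$ are at most $n^{-\kappa}$.
\end{enumerate}
\end{theorem}

In particular Theorem~\ref{t:general} applies to $Q^n$, where the transition has been studied in depth. Following Bollob\'as, Kohayakawa and {\L}uczak~\cite{BKL92}, the window was located by Borgs, Chayes, van der Hofstad, Slade and Spencer~\cite{BCHSS1,BCHSS2,BCHSS3}. Van der Hofstad and Nachmias~\cite{HN17} determined $L_1$ above the window, and Blanc-Renaudie, Broutin and Nachmias~\cite{BBN} proved the limit law inside it. To our knowledge the remaining statements are new for $Q^n$ as well. Hulshof and Nachmias~\cite{HuN20} proved~\eqref{i:sub} up to a constant factor and conjectured the constant, as had~\cite{BCHSS3}. The order of $L_2$ in~\eqref{i:sup} was left as an open problem in~\cite{HN17}, where it is shown that $L_2=o(\eps N)$.

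The general theorems of~\cite{HN17,BBN} assume that $(p_c(n-1))^{m_0}=1+o(1)$, where $m_0$ is the uniform mixing time of the non-backtracking walk. One should not expect this of the permutahedron. Its relaxation time has order $n^3$, and it has asymptotically as many $4$-cycles at each vertex as the hypercube, for which $p_c(n-1)-1$ has order $n^{-2}$.

We instead take whole subcritical clusters as the steps of a random walk. This viewpoint was developed on $\mathbb Z^d$ by Duminil-Copin, Markar, Panis and Slade~\cite{DMPS} and by Blanc-Renaudie~\cite{BR26}, and the idea of assembling critical components from subcritical ones is central to~\cite{BBN}. A differential inequality for the second eigenvalue of the matrix of connection probabilities shows that our walk mixes quickly. We then explore the percolated graph one subcritical cluster at a time, and show that a component is very unlikely to stop growing before it has used up a noticeable part of the graph.

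The paper is organised as follows. Section~\ref{s:prelim} contains notation and standard inequalities. In Sections~\ref{s:two} and~\ref{s:sizes} we estimate connection probabilities and cluster sizes below the threshold, and in Section~\ref{s:search} we introduce the exploration process. We prove parts~\eqref{i:sub} and~\eqref{i:sup} of Theorem~\ref{t:general} in Section~\ref{s:perc}, and part~\eqref{i:crit} in Section~\ref{s:window}. Section~\ref{s:discuss} lists some open questions.

\section{Preliminaries}\label{s:prelim}
\subsection{Properties of the permutahedron}
The next lemma reduces Theorem~\ref{t:main} to Theorem~\ref{t:general}.

\begin{lemma}
Both $\Perm(n)$ and $Q^n$ satisfy \textup{(A1)--(A3)}.
\end{lemma}
\begin{proof}
Property (A1) is clear. The spectral gap of $P$ is $2/n$ for $Q^n$, and Bacher~\cite{B94} showed that it is $\bigl(2-2\cos\frac{\pi}{n+1}\bigr)/n$ for $\Perm(n)$.

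Mapping a permutation to its set of inversions embeds $\Perm(n)$ in a hypercube. The steps of a closed walk of length $2j$ in a hypercube can be paired so that paired steps change the same coordinate. Given the pairing, the walk is determined by its starting point and the earlier step of each pair. So in either graph $P^{2j}(x,x)\le(2j-1)!!\,n^{-j}$, and $P^{2j}(x,y)\le P^{2j}(x,x)$ by the Cauchy--Schwarz inequality.
\end{proof}

From now on $G$ is as in Theorem~\ref{t:general} and $o$ is a fixed vertex. A quantity is \emph{polynomially bounded} if it is at most $n^{O(1)}$. By (A3), $N$ exceeds every fixed power of $n$.

\subsection{Notation}
Inequalities between matrices are entrywise, and $\max B$ is the largest entry of $B$. A matrix indexed by $V(G)$ is \emph{invariant} if it commutes with all automorphisms of $G$. Such a matrix $B$ has constant diagonal, so $B(o,o)$ is its normalised trace, and all its row and column sums equal the same number $m(B)$. We write $\|B\|_\perp$ for its operator norm on the vectors orthogonal to the constants, so that $\max B\le m(B)/N+\|B\|_\perp$. For non-negative invariant $B,B'$, both $\max(BB')$ and $\max(B'B)$ are at most $m(B)\max B'$. In particular, $\max P^j\le1/n$ for all $j\ge1$.

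We write $G(\beta)$ for $G_p$ with $p=1-e^{-\beta/n}$. For $\alpha\le\beta$, we view $G(\beta)$ as the union of $G(\alpha)$ and an independent set of \emph{sprinkled} edges, each present with probability
\[
t=1-e^{-(\beta-\alpha)/n}\le(\beta-\alpha)/n.
\]
Let $C_x$ be the component of $x$ in $G(\beta)$, let $C=C_o$, and define
\[
\tau_\beta(x,y)=\PP(y\in C_x),\quad \chi(\beta)=\EE|C|,\quad \Delta(\beta)=(P\tau_\beta^3)(o,o),\quad M_\beta(h)=\EE\bigl[1-e^{-h|C|}\bigr].
\]
We omit $\beta$ when it is clear, and a dot denotes a derivative in $\beta$. The matrix $\tau$ is invariant, symmetric and positive semidefinite, and $m(\tau)=\chi$. As in~\cite{AB87}, if each vertex is independently coloured \emph{green} with probability $1-e^{-h}$, then $M(h)$ is the probability that $C$ contains a green vertex.

\subsection{Auxiliary lemmas}
We use Russo's formula and the Harris and BK inequalities freely; see~\cite{G99}. We also need the tree-graph inequalities of Aizenman and Newman.

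\begin{lemma}[\cite{AN84}]\label{l:tree}
For all vertices $x,y,z$ and all $j\ge2$,
\[
\PP(y,z\in C_x)\le\sum_w\tau(x,w)\tau(w,y)\tau(w,z)\qquad\text{and}\qquad\EE|C|^j\le(2j-3)!!\,\chi^{2j-1}.
\]
\end{lemma}
Summing over $j$, for $h=s/\chi^2$ with $0\le s\le1/2$ we obtain
\begin{equation}\label{e:mgf}
\EE e^{h|C|}\le1+\frac{1-\sqrt{1-2s}}{\chi},\qquad\text{and}\qquad\EE\bigl[|C|^2e^{h|C|}\bigr]=O(\chi^3)\text{ if }s\le1/4.
\end{equation}
The following inequalities are standard; the last is essentially from~\cite{AN84}.

\begin{lemma}\label{l:BK}
\begin{enumerate}[$(i)$]
\item\label{i:sprinkle} If $\alpha\le\beta$, then $\tau_\beta\le\tau_\alpha+(\beta-\alpha)\tau_\alpha P\tau_\beta$.
\item\label{i:off} Let $S\subseteq V(G)$ and let $K$ be the component of $x$ in $G(\beta)-S$, with $K=\emptyset$ if $x\in S$. Then $\PP(y\in K)\ge\tau(x,y)-\sum_{z\in S}\tau(x,z)\tau(z,y)$, and
\[
\EE|K|\ge\chi\bigl(1-(\tau\one_S)(x)\bigr),\qquad\EE\bigl[1-e^{-h|K|}\bigr]\ge M(h)\bigl(1-(\tau\one_S)(x)\bigr).
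\]
\item\label{i:diff} Let $H(w,z)=\tau(w,z)\cdot(\tau P\tau)(w,z)$. Then $m(H)=\Delta$ and $\tau(P-H)\tau\le\dot\tau\le\tau P\tau$.
\end{enumerate}
\end{lemma}
\begin{proof}
For~\eqref{i:sprinkle}, split a path of $G(\beta)$ at its first edge outside $G(\alpha)$ and apply the BK inequality. For~\eqref{i:off}, take a path from $x$ to $y$, or to a green vertex, which meets $S$. Split it at a vertex $z\in S$ and apply the BK inequality. For~\eqref{i:diff}, Russo's formula gives
\[
\dot\tau(x,y)=\sum_{u,v}P(u,v)\,\PP(x\in C_u,\ y\in C_v,\ v\notin C_u).
\]
Conditioning on $C_u$ gives the upper bound. By~\eqref{i:off}, it also shows that the last probability is at least $\tau(x,u)\tau(v,y)-\sum_z\PP(x,z\in C_u)\tau(v,z)\tau(z,y)$. Now apply Lemma~\ref{l:tree}.
\end{proof}

Finally, we use the following result of Aldous~\cite[Lemmas 7 and 8]{A97}.

\begin{lemma}[\cite{A97}]\label{l:aldous}
Let $f_n$ be random functions converging in distribution to $W^\lambda$, uniformly on bounded intervals. Let $0=t_{n,1}<t_{n,2}<\cdots$ be random times whose supremum tends to infinity, such that $f_n(t_{n,i})=\min_{s\le t_{n,i}}f_n(s)$ and $\max_i\bigl(f_n(t_{n,i})-f_n(t_{n,i+1})\bigr)\to0$ in probability. Then the point process $\{(t_{n,i},t_{n,i+1}-t_{n,i})\}$ on $[0,\infty)\times(0,\infty)$ converges in distribution, in the vague topology, to that of the starting points and lengths of the excursions of $W^\lambda$ above its running minimum.
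\end{lemma}

\section{The two-point function}\label{s:two}
The function $\Delta$ is continuous and increases from $0$ to $N^2$. Let $\beta_*$ be the point at which $\Delta=1/2$. Taking row sums in Lemma~\ref{l:BK}~\eqref{i:diff} gives
\begin{equation}\label{e:chi-ode}
1-\Delta\le-\frac{d}{d\beta}\frac1\chi\le1.
\end{equation}
Hence $\beta_*-\beta\le2/\chi(\beta)$ for $\beta\le\beta_*$, and in particular $\beta_*\le2$. The aim of this section is to show that, apart from a piece of polynomial mass, $\tau$ is spread evenly over $G$.

\begin{proposition}\label{p:two}
There is a polynomially bounded $\rho\ge n^2$ such that the following holds uniformly for $\beta\le\beta_*$. There are non-negative symmetric invariant matrices $a_\beta,b_\beta$ with
\[
\tau_\beta=a_\beta+b_\beta,\qquad m(a_\beta)\le\rho,\qquad\max b_\beta\le(1+o(1))\chi(\beta)/N.
\]
Moreover, $\Delta=O(1/n+\chi^3/N)$ and
\begin{equation}\label{e:chi}
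1/\chi(\beta)=\bigl(1+O(1/n)\bigr)(\beta_*-\beta)+O(N^{-1/3}).
\end{equation}
\end{proposition}

We begin with a crude bound.

\begin{lemma}\label{l:short}
Fix $\kappa\ge1$. There is a fixed $j$ such that the following holds with $R=\sum_{i<j}(2P)^i$. Suppose that $\beta\le\beta_*$ and $\tau=a+b$, where $a,b$ are non-negative and invariant, $m(a)\le n^\kappa$ and $\max b\le\eta$. Then
\[
\theta:=\max(\tau-R)_+=O(n^{-3\kappa}+\eta)\qquad\text{and}\qquad\Delta=O(1/n+\eta\chi^2).
\]
\end{lemma}
\begin{proof}
Choose $j$ with $\max P^j\le n^{-4\kappa}$. Lemma~\ref{l:BK}~\eqref{i:sprinkle} with $\alpha=0$ gives $\tau\le\mathrm{Id}+2P\tau$, and so $\tau\le R+(2P)^j(a+b)$. This proves the first claim. Replacing one factor at a time, first $\tau$ by $a$ and then $a$ by $\min\{a,R\}$, we get
\[
\Delta\le(PR^3)(o,o)+3\theta\,m(a)^2+3\eta\chi^2.
\]
The first term is $O(1/n)$, and $m(a)\le\min\{n^\kappa,\chi\}$.
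\end{proof}

Taking $b=0$, we see that $\Delta=O(1/n)$ as long as $\chi$ is polynomially bounded. Thus $\chi(\beta_*)$ exceeds every fixed power of $n$. We also obtain a form of small-set expansion.

\begin{lemma}\label{l:small}
If $\chi$ and $|S|$ are polynomially bounded, then $\langle\one_S,P\tau\one_S\rangle=o(|S|)$.
\end{lemma}
\begin{proof}
Choose a fixed $j$ with $|S|\max P^{2j}\le1/n$, and let $f=\one_S/\sqrt{|S|}$. By Jensen's inequality, $\|Pf\|_2^2\le\langle f,P^{2j}f\rangle^{1/j}\le n^{-1/j}$. Lemma~\ref{l:short}, with $b=0$ and $\kappa$ large, now gives $\langle f,P\tau f\rangle\le m(R)\|Pf\|_2+\theta|S|=o(1)$.
\end{proof}

The key step is to transfer the spectral gap of $P$ to $\tau$, and to amplify it.

\begin{lemma}\label{l:gap}
If $\chi\ge n/g^2$ and $\chi$ is polynomially bounded, then $\|\tau\|_\perp\le n^{-1/2}\chi$.
\end{lemma}
\begin{proof}
All estimates below hold uniformly between $0$ and the given value of $\beta$. For a symmetric invariant $B$ and a unit vector $f$ orthogonal to the constants, let
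\[
\cD_B=\frac12\sum_{x,y}B(x,y)\bigl(f(x)-f(y)\bigr)^2=m(B)-\langle f,Bf\rangle.
\]
This is increasing in the entries of $B$. Also $\cD_P\ge g$, and $\cD_{P^i}\le i\,\cD_P$ because $1-z^i\le i(1-z)$ on $[-1,1]$.

Apply Lemma~\ref{l:short} with $b=0$ and $\kappa$ so large that $\theta\chi^2=O(g/n)$. Then $\max(\tau P\tau)\le\max(RPR)+2\theta\chi=O(1/n)$, and therefore $H\le O(1/n)R+\theta\,\tau P\tau$. It follows that $\cD_H\le O(1/n)\cD_P+2\theta\chi^2$, and so $\cD_{P-H}\ge g/2$.

Let $\mu=\|\tau\|_\perp$. Since $\tau$ is positive semidefinite, $\mu$ is its largest eigenvalue on the complement of the constants; let $f$ be a corresponding unit eigenvector. The function $\mu$ is Lipschitz in $\beta$, and $\dot\mu=\langle f,\dot\tau f\rangle$ wherever it is differentiable. By Lemma~\ref{l:BK}~\eqref{i:diff}, almost everywhere
\[
\dot\chi-\dot\mu=\cD_{\dot\tau}\ge\cD_{\tau(P-H)\tau}=(1-\Delta)(\chi^2-\mu^2)+\mu^2\cD_{P-H}.
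\]
Let $r=\mu/\chi\le1$. Since $\dot\chi\le\chi^2$ and $\Delta=O(1/n)$, whenever $r\ge n^{-1/2}$ we have
\[
-\dot r\ge\chi\Bigl((1-r)\bigl(r-\Delta(1+r)\bigr)+\frac{r^2g}2\Bigr)\ge\frac{\chi r^2}2\,u,\qquad\text{where }u=\frac1r-1+g.
\]
In particular $r$ cannot cross $n^{-1/2}$ upwards. So if the lemma fails at $\beta$, then $r>n^{-1/2}$ on all of $[0,\beta]$. There $\dot u\ge\chi u/2\ge u\dot\chi/(2\chi)$, and $u(0)=g$. Hence $\sqrt n>1/r\ge u\ge g\sqrt\chi$ at $\beta$, a contradiction.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:two}]
Let $\chi_1=n/g^2$, and suppose that $\chi(\alpha)\ge\chi_1$ is polynomially bounded. Define $\alpha'$ by $\chi(\alpha')=n\chi(\alpha)$. By~\eqref{e:chi-ode} we have $\alpha'-\alpha\le(1+O(1/n))/\chi(\alpha)$ and $\beta_*-\alpha'\le2/(n\chi(\alpha))$. So for $\alpha\le\beta\le\beta_*$, the matrix $B=(\beta-\alpha)\tau_\alpha P$ satisfies
\[
m(B)\le1+O(1/n)\qquad\text{and}\qquad\|B\|_\perp\le n^{-1/2}m(B).
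\]
Furthermore, by Lemma~\ref{l:BK}~\eqref{i:sprinkle}, for every $\ell$
\begin{equation}\label{e:iterate}
\tau_\beta\le\sum_{i<\ell}B^i\tau_\alpha+B^\ell\tau_\beta.
\end{equation}

First take $\chi(\alpha)=\chi_1$ and $\ell=\lceil2\log N/\log n\rceil$, which is $O(n)$ by (A1). Then $\max B^\ell\le2m(B)^\ell/N=O(1/N)$. Hence $\tau_\beta=a+b$ with $a,b$ non-negative and invariant, $m(a)=O(n\chi_1)$ and $\max b=O(\chi(\beta)/N)$.

To sharpen the constant, take instead $\chi(\alpha)=n^2\chi_1$. For $\beta\le\alpha$ we may set $a_\beta=\tau_\beta$, so let $\beta\ge\alpha$. The decomposition just proved, applied to $\tau_\alpha$, splits $B$ as $B_1+B_2$ with $m(B_1)=O(1/n)$ and $\max B_2=O(1/N)$. By~\eqref{e:iterate} with $\ell=2$,
\[
\tau_\beta\le(\tau_\alpha+B\tau_\alpha+B^2a)+B_1Bb+B_2Bb.
\]
The bracket has row sums $O(n^2\chi_1)$, and $\max(B_1Bb)=O(\chi(\beta)/(nN))$. An entry of $B_2Bb$ equals $\langle v,Bw\rangle$, where $v$ is a row of $B_2$ and $w$ is a column of $b$. Since $\|v\|_2=O(N^{-1/2})$ and $\|w\|_2=O(\chi(\beta)N^{-1/2})$, this entry is at most
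\[
m(B_2)m(B)m(b)/N+\|B\|_\perp\|v\|_2\|w\|_2\le\bigl(1+O(n^{-1/2})\bigr)\chi(\beta)/N.
\]
So we may take $\rho=n^3\chi_1$, and let $b_\beta$ be $\tau_\beta$ truncated at $(1+O(n^{-1/2}))\chi(\beta)/N$.

Lemma~\ref{l:short} now gives $\Delta=O(1/n+\chi^3/N)$, and hence $\chi(\beta_*)=\Omega(N^{1/3})$. For $\beta'<\beta_*$ we have $\chi(\beta')\le2/(\beta_*-\beta')$ and $\Delta(\beta')\le1/2$. Therefore $\int_\beta^{\beta_*}\Delta=O\bigl((\beta_*-\beta)/n+N^{-1/3}\bigr)$, and~\eqref{e:chi} follows by integrating~\eqref{e:chi-ode}.
\end{proof}

We can now define the critical point, centring the window as in~\cite{BBN}. Let
\begin{equation}\label{e:pc}
\chi(\alpha_c)=\frac{N^{1/3}}{\log n},\qquad\beta_c=\alpha_c+\frac1{\chi(\alpha_c)},\qquad p_c=1-e^{-\beta_c/n}.
\end{equation}
By~\eqref{e:chi}, $\beta_c=\beta_*+O(N^{-1/3})$, and taking $\beta=0$ in~\eqref{e:chi} gives $\beta_c=1+O(1/n)$. Thus $p_c=1/n+O(1/n^2)$. Moreover, Proposition~\ref{p:two} shows that
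\begin{equation}\label{e:subcrit}
\chi(\beta_c-z)=(1+o(1))/z\quad\text{and}\quad\Delta(\beta_c-z)=o(1)\qquad\text{whenever }zN^{1/3}\to\infty.
\end{equation}

The probability $(1+\eps)p_c$ corresponds to $\beta=\beta_c+(1+O(1/n))\eps$, and Theorem~\ref{t:general} is unaffected if $\eps$ is multiplied by $1+o(1)$. So from now on we set
\[
\beta=\beta_c+\eps.
\]
Passing to subsequences, we may assume that $\eps$ converges. We write $I=I(\eps)=\Theta(\eps^2)$ and, for $\eps>0$, $\gamma=\gamma(1+\eps)$. When $\eps\to0$, $I=(1/2+o(1))\eps^2$ and $\gamma=(2+o(1))\eps$.

\section{Cluster sizes}\label{s:sizes}
Let $q=1-e^{-\alpha/n}$ and $\nu=qn/(1-q)$. For a connected subgraph $S$ of $G$, let $e(S)$ be its number of edges and let $c(S)$ be the number of other edges of $G$ which meet it. Then $S$ is a component of $G(\alpha)$ with probability $\pi_\alpha(S)=q^{e(S)}(1-q)^{c(S)}$. Let
\[
X(S)=e(S)-\frac{q}{1-q}\,c(S)=\nu\frac{d}{d\alpha}\log\pi_\alpha(S).
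\]
If we reveal the edges meeting $C$ in $G(\alpha)$ one at a time, then $X=X(C)$ is the final value of a martingale whose increments have variance $q/(1-q)$. Hence
\begin{equation}\label{e:X}
\EE X^2\le\nu\chi(\alpha),\qquad\text{and}\qquad\EE[Xf(|C|)]=\nu\frac d{d\alpha}\EE f(|C|)\text{ for every function }f.
\end{equation}
These relations underlie the exponent inequalities of Durrett and Nguyen~\cite{DN85} and Newman~\cite{N86}. In our setting those inequalities are asymptotically tight, and this determines the law of $|C|$.

\begin{lemma}\label{l:law}
Suppose that $\chi=\chi(\alpha)\to\infty$ and $\chi=o(N^{1/3})$. Then in $G(\alpha)$,
\begin{enumerate}[$(i)$]
\item\label{i:second} $\EE|C|^2=(1+o(1))\chi^3$;
\item\label{i:laplace} $\chi M_\alpha(s/\chi^2)\to\sqrt{1+2s}-1$, uniformly for bounded $s\ge0$; and
\item\label{i:local} $\PP\bigl(\chi^2\le|C|\le(1+\delta)\chi^2\bigr)=\Theta(1/\chi)$ for each fixed $\delta>0$.
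\end{enumerate}
\end{lemma}
\begin{proof}
Here $\nu=1+o(1)$ and $\Delta=o(1)$. By~\eqref{e:chi-ode} and~\eqref{e:X}, $\EE[X|C|]=(1+o(1))\chi^2$, and so
\[
0\le\EE\bigl(X-|C|/\chi\bigr)^2\le-(1+o(1))\chi+\EE|C|^2/\chi^2.
\]
As $\EE|C|^2\le\chi^3$, this proves~\eqref{i:second} and shows that $\EE(X-|C|/\chi)^2=o(\chi)$.

Let $h=s/\chi^2$ and $\phi(s)=\chi M(h)\le s$, so that $\phi'(s)=\EE[|C|e^{-h|C|}]/\chi$. We compute $\dot M$, at fixed $h$, in two ways. By~\eqref{e:X} and the Cauchy--Schwarz inequality,
\[
\nu\dot M=\EE\bigl[X(1-e^{-h|C|})\bigr]=1-\phi'+o\bigl(\sqrt{\chi M}\bigr)=1-\phi'+o(1).
\]
On the other hand, let $M^S(v)$ be the probability that $v$ is joined to a green vertex in $G(\alpha)-S$. Russo's formula, averaged over the root, gives
\[
\dot M=\sum_vP(o,v)\,\EE\bigl[|C|e^{-h|C|}M^{C}(v)\bigr].
\]
Replacing $M^C(v)$ by $M$ turns the right-hand side into $\phi\phi'$. By Lemmas~\ref{l:BK}~\eqref{i:off} and~\ref{l:tree}, the error in doing so is at most $M\sum_vP(o,v)\EE[|C|(\tau\one_C)(v)]\le M\chi\Delta=o(1)$.

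Thus $(1+\phi)\phi'=1+o(1)$ uniformly for bounded $s$, and integrating gives~\eqref{i:laplace}. It follows that $\phi'(s)\to(1+2s)^{-1/2}$. Hence, under the size-biased law, $|C|/\chi^2$ converges in distribution to the square of a standard normal variable, which gives~\eqref{i:local}.
\end{proof}

We next bound the proportion of vertices in large components above the threshold. For $\alpha\le\beta$ and $z>0$, we claim that
\begin{equation}\label{e:fixed}
M_\alpha\bigl(h+(\beta-\alpha)z\bigr)<z\qquad\text{implies}\qquad M_\beta(h)\le z.
\end{equation}
Indeed, let $z_0=M_\beta(h)$ and condition on the component $K$ of $o$ in $G(\alpha)$. For each of the at most $n|K|$ edges $uv$ leaving $K$, the event that $uv$ is sprinkled and $v$ is joined to a green vertex in $G(\beta)-K$ is increasing, and has probability at most $tz_0$. By Harris' inequality, and since $1-tz_0\ge(1-t)^{z_0}$,
\[
1-z_0\ge\EE\bigl[e^{-h|K|}(1-tz_0)^{n|K|}\bigr]\ge1-M_\alpha\bigl(h+(\beta-\alpha)z_0\bigr).
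\]
Now~\eqref{e:fixed} follows from the concavity of $M_\alpha$.

\begin{lemma}\label{l:density}
Suppose that $\eps>0$ and $\Lambda\to\infty$. If $h=O(\eps^2)$, then $M_\beta(h)=O(\eps)$. If $\eps^2k\to\infty$, then $\PP(|C|\ge k)\le(1+o(1))\gamma$ in $G(\beta)$.
\end{lemma}
\begin{proof}
Since $\PP(|C|\ge k)\le M_\beta(h)/(1-e^{-hk})$, for the second claim it suffices to show that $M_\beta(h)\le(1+o(1))\gamma$ when $h=o(\eps^2)$.

If $\eps\to0$, take $\alpha=\beta_c-\eps$, $h=s\eps^2$ and $z=y\eps$ with $s,y$ fixed. By~\eqref{e:subcrit} and Lemma~\ref{l:law}~\eqref{i:laplace}, $M_\alpha(h+2\eps z)=(\sqrt{1+2s+4y}-1+o(1))\eps$. This is less than $z$ if $y^2-2y>2s$, and both claims follow from~\eqref{e:fixed}. Otherwise the first claim is trivial. For the second, take $\alpha=0$ and note that $1-e^{-h-\beta z}<z$ for every fixed $z>\lim\gamma$ when $h=o(1)$.
\end{proof}

\section{Cluster-first search}\label{s:search}
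\subsection{The algorithm}
Let $\alpha\le\beta$. We explore the union $C$ of the components of $G(\beta)$ which meet a given starting set; unless we say otherwise, this set is $\{o\}$. Initially the explored set $S=S_0$ is the union of the components of $G(\alpha)$ which meet the starting set. The vertices of $S$ are processed in the order of their discovery. Processing $u$ takes $n$ \emph{steps}, one for each neighbour $x$ of $u$. If $x\in S$ we do nothing. Otherwise we reveal whether $ux$ is sprinkled, and if so we add to $S$ the component of $x$ in $G(\alpha)$. The search ends with $S=C$ after exactly $n|C|$ steps.

Let $S_j$ be the explored set after $j$ steps and let $x_j$ be the neighbour examined next. Given the history, with probability $t$ the next step adds a set $K$ distributed as the component of $x_j$ in $G(\alpha)-S_j$, and otherwise it adds nothing. So if $F$ is a function on sets and the numbers $\psi_j$, determined by the history, satisfy $\EE e^{F(S_j\cup K)-F(S_j)}\le1+\psi_j$, then
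\begin{equation}\label{e:super}
\exp\Bigl(F(S_j)-t\sum_{i<j}\psi_i\Bigr)\quad\text{is a supermartingale.}
\end{equation}
In particular, by Lemma~\ref{l:BK}~\eqref{i:off}, for any $h>0$ the sequence
\[
Y_j=\exp\Bigl(-h|S_j|+tM_\alpha(h)\sum_{i<j}\bigl(1-(\tau_\alpha\one_{S_i})(x_i)\bigr)_+\Bigr)
\]
is a supermartingale. Its final value $Y_{\mathrm{end}}$ satisfies
\begin{equation}\label{e:Y}
\log Y_{\mathrm{end}}\ge\bigl(tnM_\alpha(h)-h\bigr)|C|-tnM_\alpha(h)\,\Xi,\qquad\text{where }\Xi=\frac1n\sum_{j<n|C|}(\tau_\alpha\one_{S_j})(x_j).
\end{equation}
The quantity $\Xi$ measures how much the component obstructs its own growth. Since distinct steps examine distinct pairs $(u,x)$ with $u\in C$, we have $\Xi\le\langle\one_C,P\tau_\alpha\one_C\rangle$.

Suppose that $\eps>0$, $\eps\to0$ and $\Lambda\to\infty$, and fix $A\ge1$ and $y>0$. If we choose
\begin{equation}\label{e:choice}
\alpha=\beta_c-A\eps\qquad\text{and}\qquad h=(Ay+y^2/2)\eps^2,
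\end{equation}
then $M_\alpha(h)=(y+o(1))\eps$ by~\eqref{e:subcrit} and Lemma~\ref{l:law}~\eqref{i:laplace}, and~\eqref{e:Y} becomes
\begin{equation}\label{e:Y2}
\log Y_{\mathrm{end}}\ge y\eps^2\Bigl(\bigl(1-y/2-o(1)\bigr)|C|-\bigl(A+1+o(1)\bigr)\Xi\Bigr).
\end{equation}

The following maximal inequality gains a factor of $\eps$ over the usual one. It applies to $Y$ whenever $h=O(\eps^2)$.

\begin{lemma}\label{l:max}
Suppose that $\eps>0$, $\Lambda\to\infty$ and $h=O(\eps^2)$. Let $(Y'_j)$ be a supermartingale for the search from $o$, with $\EE Y'_0\le1+O(\eps)$ and $Y'_j\ge e^{-h|C|}$ for all $j$. Then $\PP(\max_jY'_j\ge z)=O(\eps/z)$ for $z\ge2$.
\end{lemma}
\begin{proof}
Let $\sigma$ be the first time at which $Y'_j\ge z$ or the search ends. By Lemma~\ref{l:density},
\[
(z-1)\PP(Y'_\sigma\ge z)\le\EE Y'_\sigma-1+\EE(1-Y'_\sigma)_+\le O(\eps)+M_\beta(h)=O(\eps).\qedhere
\]
\end{proof}

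\subsection{Self-interaction}
For $\alpha\le\beta_*$, let $Q(S)=\langle\one_S,Pa_\alpha\one_S\rangle$. By Proposition~\ref{p:two},
\begin{equation}\label{e:Xi}
\Xi\le Q(C)+(1+o(1))\frac{\chi(\alpha)}{N}\cdot\frac1n\sum_{j<n|C|}|S_j|.
\end{equation}
The second term is the depletion which is already present in the complete graph. We show that the first is negligible.

\begin{lemma}\label{l:increment}
Let $\alpha'\le\alpha$ and $\chi'=\chi(\alpha')$. Let $K$ be the component of $x$ in $G(\alpha')-S$, and let $D=Q(S\cup K)-Q(S)$. Then $0\le D\le2\rho|K|$ and
\[
\EE D\le2\rho^2+4\rho\chi'|S|/N+\chi'\Delta(\alpha).
\]
\end{lemma}
\begin{proof}
Let $J=Pa_\alpha+a_\alpha P$, so that $m(J)\le2\rho$ and $D=\langle\one_K,J\one_S\rangle+Q(K)$. Then $D\le\langle\one_K,J\one_{S\cup K}\rangle\le2\rho|K|$. Applying Proposition~\ref{p:two} at $\alpha'$ gives
\[
\EE\langle\one_K,J\one_S\rangle\le(\tau_{\alpha'}J\one_S)(x)\le2\rho^2+4\rho\chi'|S|/N.
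\]
Finally, by Lemma~\ref{l:tree}, $\EE Q(K)\le\chi'\cdot(\tau_{\alpha'}Pa_\alpha\tau_{\alpha'})(o,o)\le\chi'\Delta(\alpha)$.
\end{proof}

\begin{lemma}\label{l:Q}
Suppose that $0<\eps\le\rho^{-6}$ and $\Lambda\to\infty$, and let $\alpha=\beta_c-A\eps$ with $A\ge1$ fixed. There is $\xi=o(1)$ such that, in $G(\beta)$,
\[
\PP\bigl(\eps^{-2}\le|C|\le2\eps N\text{ and }Q(C)>\xi|C|\bigr)=o(1/N).
\]
\end{lemma}
\begin{proof}
We run the search with smaller clusters, replacing $\alpha$ by the value $\alpha'<\alpha$ with $\chi'=\rho^3$, and we stop if $|S|>2\eps N$. The sprinkling probability $t'$ satisfies $t'n\le3/\chi'$ by~\eqref{e:subcrit}. Let $\mu=\rho^{-9}$. By Lemma~\ref{l:increment} and~\eqref{e:mgf},
\[
\EE e^{\mu D}\le1+\mu\EE D+4\mu^2\rho^2\,\EE\bigl[|K|^2e^{2\mu\rho|K|}\bigr]\le1+\mu\chi'\bigl(\Delta(\alpha)+O(1/\rho)\bigr).
\]
The same bound applies to the initial cluster. By~\eqref{e:super}, for some $\xi'=o(1)$ the sequence $\exp(\mu Q(S_j)-\mu\xi'j/n)$ is a supermartingale of initial mean at most $2$. So the probability that $|C|\le2\eps N$ and $Q(C)>\xi'|C|+\rho^{11}$ is at most $2e^{-\rho^2}=o(1/N)$. As $\rho^{11}\le\eps^{-2}/\rho$, we may take $\xi=\xi'+1/\rho$.
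\end{proof}

\section{The percolation threshold}\label{s:perc}
Throughout this section $\Lambda\to\infty$. We fix $\delta\in(0,1/4)$ and let
\[
k_-=(1-2\delta)\frac{\log\Lambda}{I}\qquad\text{and}\qquad k_+=(1+\delta)\frac{\log\Lambda}{I}.
\]
The argument consists of three lemmas, the first of which holds for either sign of $\eps$.

\begin{lemma}\label{l:lower}
Whp $G(\beta)$ has at least $\Lambda^{\delta/2}$ components with order in $[k_-,(1+\delta)k_-]$.
\end{lemma}

\begin{lemma}\label{l:subupper}
If $\eps<0$, then whp $G(\beta)$ has no component of order greater than $k_+$.
\end{lemma}

\begin{lemma}\label{l:giant}
If $\eps>0$, then whp $G(\beta)$ has exactly one component of order greater than $k_+$, and its order is $(1+o(1))\gamma N$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{t:general}~\eqref{i:sub} and~\eqref{i:sup}, assuming Lemmas~\ref{l:lower} to~\ref{l:giant}]
For fixed $j$, whp $k_-\le L_j\le k_+$ if $\eps<0$. If $\eps>0$, then whp $k_-\le L_{j+1}\le k_+$ and $L_1=(1+o(1))\gamma N$. Since $\delta$ is arbitrary, the result follows.
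\end{proof}

We will repeatedly use the following observation. Suppose that $C$ has order at least $k_+$ and some further property with probability $O(|\eps|\Lambda^{-\delta/2-1})$. Then the expected number of such components is $O(N|\eps|\Lambda^{-\delta/2-1}/k_+)=o(1)$.

\subsection{The small components}
\begin{proof}[Proof of Lemma~\ref{l:subupper}]
If $\eps\to0$, then~\eqref{e:subcrit} and~\eqref{e:mgf} with $s=1/2$ give
\[
\PP(|C|>k_+)\le\chi^{-1}\bigl(e^{k_+/(2\chi^2)}-1\bigr)^{-1}=O(|\eps|\Lambda^{-1-\delta/2}).
\]
Otherwise, with $k=\lfloor k_+\rfloor$, breadth-first search and the Chernoff bound give $\PP(|C|>k)\le\PP(\Bin(nk,p)\ge k)\le e^{-(1+o(1))Ik}$, which is again $O(|\eps|\Lambda^{-1-\delta/2})$.
\end{proof}

For the lower bound we change measure to a subcritical parameter at which order $k_-$ is typical for a large component.

\begin{proof}[Proof of Lemma~\ref{l:lower}]
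Write $k=k_-$ and choose $\alpha$ with $\chi(\alpha)=\sqrt k$. Since $Nk^{-3/2}=\Lambda^{1-o(1)}$, Lemma~\ref{l:law} applies at $\alpha$, and $\beta-\alpha=(1+o(1))\eps$ by~\eqref{e:chi}.

Let $V$ be the number of vertices of $G(\alpha)$ in components with order in $[k,(1+\delta)k]$. By Lemma~\ref{l:law}~\eqref{i:local}, $\mu:=\EE V=\Theta(N/\sqrt k)$. For any $k'$, conditioning on $C_x$ shows that the events $|C_x|\ge k'$ and $|C_y|\ge k'$ have covariance at most $\tau_\alpha(x,y)$. Writing $V$ as a difference of two counts, we get $\operatorname{Var}V\le4N\sqrt k=o(\mu^2)$.

Let $\mathcal A$ be the family of connected subgraphs $S$ with $k\le|S|\le(1+\delta)k$ and $|X(S)|\le\sqrt k(\log\Lambda)^{1/4}$. Let $w(S)=|S|\pi_\alpha(S)/\pi_\beta(S)$, and let $Z$ be the sum of $w(S)$ over the components $S\in\mathcal A$ of $G(\beta)$. By~\eqref{e:X}, the condition on $X$ fails in $G(\alpha)$ with probability $o(1/\sqrt k)$. Hence $\EE Z=(1+o(1))\mu$.

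Let $y=p/q-1=(1+o(1))\eps$. For $S\in\mathcal A$,
\[
\log\frac{\pi_\alpha(S)}{\pi_\beta(S)}=-e(S)\log(1+y)-c(S)\log\Bigl(1-\frac{yq}{1-q}\Bigr)=e(S)I(y)-yX(S)+O\Bigl(\frac{\eps^2k}{n}\Bigr).
\]
As $c(S)\le n|S|$, we have $e(S)\le X(S)+\nu|S|\le(1+o(1))|S|$. So the above is at most $(1+\delta+o(1))Ik$, and therefore $w(S)\le w_*:=k\Lambda^{1-\delta}$. Note that $\mu/w_*=\Lambda^{\delta-o(1)}$.

It remains to bound $\EE Z^2$. Let $S,S'\in\mathcal A$ be disjoint and joined by $e(S,S')$ edges of $G$. They are both components of $G(\beta)$ with probability $\pi_\beta(S)\pi_\beta(S')e^{\beta e(S,S')/n}$. So their contribution to $\EE Z^2$ equals their contribution to $\EE V^2$ multiplied by $e^{(\beta-\alpha)e(S,S')/n}$. Call them \emph{close} if $e(S,S')>n/(|\eps|\log\Lambda)$. The pairs which are not close contribute at most $(1+o(1))\EE V^2=(1+o(1))\mu^2$.

Given that $S$ is a component, each of its at most $2nk$ outgoing edges leads to a component of order at least $k$ with probability $O(|\eps|)$, by monotonicity and Lemma~\ref{l:density} at $\beta_c+|\eps|$. So the expected number of components in $\mathcal A$ close to $S$ is $O(\eps^2k\log\Lambda)=O(\log^2\Lambda)$. The close pairs and the diagonal therefore contribute $O(\mu w_*\log^2\Lambda)=o(\mu^2)$. By Chebyshev's inequality, whp $Z\ge\mu/2$, and then at least $\mu/(2w_*)$ components lie in $\mathcal A$.
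\end{proof}

\subsection{The giant component}
Passing to a subsequence, we may assume that either $\eps\le\rho^{-6}$ for all $n$, or $\eps>\rho^{-6}$ for all $n$. In the first case no merging argument is needed, because any large component turns out to contain almost all of the vertices available to it.

\begin{proof}[Proof of Lemma~\ref{l:giant} when $\eps\le\rho^{-6}$]
We first show that whp no component has order in $[k_+,(2-\delta)\eps N]$. Fix $A\ge2$ large in terms of $\delta$, let $\eta=\delta/20$, and choose $\alpha$ and $h$ as in~\eqref{e:choice}, so that $\chi=\chi(\alpha)=(1+o(1))/(A\eps)$. By Lemma~\ref{l:Q}, we need only consider components with $Q(C)\le\xi|C|$.

Suppose that $k_+\le|C|\le\eta\eps N$. Then~\eqref{e:Xi} gives $\Xi\le(\eta/A+o(1))|C|$. By~\eqref{e:Y2} with $y=1$,
\[
\log Y_{\mathrm{end}}\ge\bigl(1/2-2\eta-o(1)\bigr)\eps^2|C|\ge(1+\delta/2)\log\Lambda.
\]
By Lemma~\ref{l:max}, this has probability $O(\eps\Lambda^{-1-\delta/2})$.

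For larger components we also bound the speed of the search. Let $h'=s/\chi^2$, with $s>0$ fixed and small in terms of $A$. Since $tn\chi=1+1/A+o(1)$, it follows from~\eqref{e:mgf} and~\eqref{e:super} that
\[
Y'_j=\exp\bigl(h'|S_j|-h'(1+2/A)j/n\bigr)
\]
is a supermartingale with $\EE Y'_0\le1+O(\eps)$. As $j/n\le|S_j|\le|C|$, we have $Y'_j\ge e^{-h'|C|}$. By Lemma~\ref{l:max}, except with probability $O(\eps e^{-\Omega(\Lambda)})$,
\[
|S_j|\le(1+2/A)j/n+\eps N/A\qquad\text{for all }j.
\]
Suppose that this holds and $\eta\eps N\le|C|\le(2-\delta)\eps N$. Then~\eqref{e:Xi} gives
\[
(A+1)\Xi\le\bigl((1+1/A)(1-\delta/2+3/A)+o(1)\bigr)|C|\le(1-\delta/4)|C|.
\]
By~\eqref{e:Y2} with $y=\delta/4$, we get $\log Y_{\mathrm{end}}=\Omega(\eps^2|C|)=\Omega(\Lambda)$. By Lemma~\ref{l:max} this too has probability $O(\eps e^{-\Omega(\Lambda)})$, and the claim follows.

By Lemma~\ref{l:lower} at $\beta_c-\eps/2$ and monotonicity, whp $L_1>k_+$. Hence, for every fixed $\delta$, whp $L_1\ge(2-\delta)\eps N$. Let $V$ be the number of vertices in components of order at least $\eps^{-2}\log\Lambda$. Then whp $V\ge L_1\ge(2-o(1))\eps N$, whereas $\EE V\le(2+o(1))\eps N$ by Lemma~\ref{l:density}. So whp both $V$ and $L_1$ equal $(2+o(1))\eps N$. This leaves no room for a second component of order $(2-\delta)\eps N$, and so there is no second component of order greater than $k_+$.
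\end{proof}

In the second case we finish with the sprinkling argument of~\cite{AKS82}, in the form used in~\cite{CDE}.

\begin{proof}[Proof of Lemma~\ref{l:giant} when $\eps>\rho^{-6}$]
Take $\alpha=\beta_c-\eps$ if $\eps\to0$, and $\alpha=0$ otherwise. Then $\chi(\alpha)$ is polynomially bounded, so by Lemma~\ref{l:small} we have $\Xi=o(|C|)$ whenever $|C|$ is polynomially bounded. There are $h_1,h_2=O(\eps^2)$ with
\[
tnM_\alpha(h_1)-h_1=(1+o(1))I,\qquad tnM_\alpha(h_2)-h_2=\Omega(\eps^2),\qquad M_\alpha(h_2)=(1-\delta+o(1))\gamma.
\]
Indeed, if $\eps\to0$ use~\eqref{e:choice} with $y=1$ and $y=2-2\delta$. Otherwise $M_0(h)=1-e^{-h}$, and we take $h_1=\log(1+\eps)$ and $h_2=-\log(1-(1-\delta)\gamma)$.

Let $k_1=\lceil3\log N/I\rceil\ge k_+$, which is polynomially bounded. For every fixed $\kappa$, we deduce three facts from~\eqref{e:Y}.
\begin{enumerate}[(a)]
\item Whp no component has order in $[k_+,n^\kappa]$. This follows from Lemma~\ref{l:max} with $h=h_1$.
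\item $\PP(|C|>n^\kappa)\ge(1-\delta-o(1))\gamma$. Indeed, with $h=h_2$ we have $Y_{\mathrm{end}}\ge1$ when $|C|\le n^\kappa$, whereas $\EE Y_0=1-M_\alpha(h_2)$.
\item Any given set of $k_1$ vertices meets a component of order greater than $n^\kappa$ with probability at least $1-N^{-2}$. Indeed, start the search from this set and take $h=h_1$. Then $Y_0\le1$, and $Y_{\mathrm{end}}\ge N^2$ when $|C|\le k_1n^\kappa$.
\end{enumerate}
Let $\eta=1/(10k_1)=o(\eps)$. The same facts hold in $G'=G(\beta-\eta)$, and we obtain $G(\beta)$ from $G'$ by sprinkling.

By (A3) there is a fixed $r$ such that balls of radius $r$ have at least $k_1$ vertices. Let $\kappa$ be a large constant, chosen after $r$, and let $\mathcal W$ be the set of vertices in components of $G'$ of order greater than $n^\kappa$. By (a) and (c), whp all other components of $G'$ have order less than $k_1$, and every vertex is within distance $r$ of $\mathcal W$. We condition on such a $G'$.

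Consider a partition of $\mathcal W$ into two unions of components $A_1,A_2$, with $0<|A_1|=i\le|A_2|$. Extend it to a partition of $V(G)$ by assigning each vertex to a nearest vertex of $\mathcal W$. By (A2) and the inequality of Alon and Milman~\cite{AM85}, at least $gni/2$ edges cross this partition. Each extends to a walk of length at most $2r+1$ from $A_1$ to $A_2$, and an edge of $G$ lies on at most $n^{O(r)}$ of these walks. So there are $in^{-O(1)}$ edge-disjoint paths of length at most $2r+1$ from $A_1$ to $A_2$. The probability that none of them consists of sprinkled edges is at most $\exp(-in^{-\kappa'})$, where $\kappa'$ does not depend on $\kappa$. There are at most $(N+1)^{i/n^\kappa}$ choices for $A_1$, and $i>n^\kappa$. If $\kappa$ is large, a union bound shows that whp $\mathcal W$ lies in a single component of $G(\beta)$.

The number of components of $G'$ inside a given component of $G(\beta)$ which avoids $\mathcal W$ is dominated by the size of a branching process with offspring distribution $\Bin(nk_1,\eta/n)$. This exceeds $j$ with probability at most $(e/10)^j\le e^{-j}$. So whp all such components have order at most $3k_1\log N\le n^\kappa$, and hence less than $k_+$ by (a).

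Thus whp $L_1$ is the number of vertices in components of $G(\beta)$ of order greater than $n^\kappa$. By (b), in which $\delta$ is arbitrary, and Lemma~\ref{l:density}, this number has mean $(1+o(1))\gamma N$. Changing one edge alters it by at most $2n^\kappa$. Since $N$ exceeds every power of $n$, the Azuma--Hoeffding inequality shows that whp it is $(1+o(1))\gamma N$.
\end{proof}

\begin{remark}
By~\eqref{e:subcrit} and Lemma~\ref{l:giant}, $\chi(\beta_c+\eps)/N^{1/3}$ tends to $0$ if $\eps N^{1/3}\to-\infty$, and to $\infty$ if $\eps N^{1/3}\to\infty$. So our $p_c$ is within a factor $1+O(N^{-1/3})$ of the point at which $\chi$ equals any given multiple of $N^{1/3}$, which is the definition used in~\cite{BCHSS1,HN17,HuN20}.
\end{remark}

\section{The critical window}\label{s:window}
Now suppose that $\eps N^{1/3}\to\lambda$. Take $\alpha=\alpha_c$ from~\eqref{e:pc}, and write
\[
\omega=\log n,\qquad\chi=\chi(\alpha)=N^{1/3}/\omega,\qquad T=N^{2/3},\qquad U=T/\omega.
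\]
We will use that $U^2=\chi^2T$, that $\chi^2=U/\omega$, that $\Delta(\alpha)=o(1/\omega)$, and that
\[
tn\chi=1+(\lambda+o(1))/\omega.
\]
By Lemma~\ref{l:subupper}, whp every component of $G(\alpha)$ has order $O(\chi^2\log\omega)=o(U)$.

We run cluster-first search through the whole graph. Whenever no vertex is waiting to be processed we \emph{restart}: we choose a uniformly random vertex of $G$ and, unless it is already in $S$, add its component in $G(\alpha)$. Restarts do not count as steps. Let $\xi_j$ be the number of vertices added in step $j$, and let
\[
Z_j=\sum_{i\le j}\xi_i-j/n.
\]
Then $|S_j|-j/n$ equals $Z_j$ plus the number of vertices added by restarts so far. It is positive during the exploration of a component of $G(\beta)$, and zero when the component is completed. So $Z$ attains a new minimum at each completion time, and whp consecutive such minima differ by $o(U)$.

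Our estimates bound the drift of $Z$ from one side only, which gives the following.

\begin{lemma}\label{l:tight}
Every subsequence has a further subsequence along which $Z_{\lfloor snT\rfloor}/U$ converges in distribution, uniformly on bounded intervals, to $W^\lambda(s)+E(s)$. Here $E$ is continuous and non-decreasing, $0\le E(s)\le s^2/2$, and the process $B$ in the definition of $W^\lambda$ is a Brownian motion in the filtration generated by $(B,E)$.
\end{lemma}
\begin{proof}
Fix $s_0$ and consider the first $s_0nT$ steps. Using auxiliary randomness, choose $\bar\xi_j\ge\xi_j$, independent of the earlier history, which equals $0$ with probability $1-t$ and is otherwise distributed as $|C|$ in $G(\alpha)$. By Lemmas~\ref{l:tree} and~\ref{l:law}~\eqref{i:second}, $\EE\bar\xi_j=t\chi$, $\operatorname{Var}\bar\xi_j=(1+o(1))t\chi^3$ and $\EE\bar\xi_j^3\le3t\chi^5$. Since $nT\cdot t\chi^5=o(U^3)$, the invariance principle shows that $\bar Z_j=\sum_{i\le j}\bar\xi_i-j/n$, rescaled in the same way as $Z$, converges to $B(s)+\lambda s$. If the current component was started after step $i$, then whp $0\le|S_j|-j/n\le o(U)+\bar Z_j-\bar Z_i$. Hence
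\begin{equation}\label{e:queue}
|S_j|=j/n+O_p(U)\qquad\text{uniformly in }j\le s_0nT.
\end{equation}

Next we show that $Q(S_j)=o_p(U)$. By~\eqref{e:queue} we may stop the search once $|S|>(s_0+1)T$. Until then, by Lemma~\ref{l:increment}, each sprinkled edge found and each restart increases $Q$ by $o(\chi/\omega)$ in conditional expectation. The expected number of sprinkled edges found is $O(T/\chi)$. By Lemma~\ref{l:BK}~\eqref{i:off}, a restart adds at least $\chi(1-\chi|S|/N)\ge\chi/2$ vertices in expectation. The largest component of $G(\alpha)$ has expected order at most $\sqrt{N\chi}\le T$, so restarts add $O(T)$ vertices in expectation in total, and their expected number is also $O(T/\chi)$. Thus $\EE Q=o(T/\omega)=o(U)$ for the stopped search.

Let $d_j$ be the conditional mean of $\bar\xi_{j+1}-\xi_{j+1}$ given the history. By Lemma~\ref{l:BK}~\eqref{i:off}, $0\le d_j\le t\chi(\tau_\alpha\one_{S_j})(x_j)$. Splitting $\tau_\alpha$ as in~\eqref{e:Xi}, and using~\eqref{e:queue} and $\chi T^2/N=U$, we get
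\[
\sum_{s_1nT\le j<s_2nT}d_j\le\Bigl(\frac{s_2^2-s_1^2}2+o_p(1)\Bigr)U\qquad\text{uniformly in }s_1\le s_2\le s_0.
\]
By the Cauchy--Schwarz inequality, the conditional second moment of $\bar\xi_{j+1}-\xi_{j+1}$ is at most $(3t\chi^5d_j)^{1/2}$. These sum to $O_p\bigl((\chi^4TU)^{1/2}\bigr)=o_p(U^2)$. By Doob's inequality, applied to the suitably stopped martingale, $\bar Z_j-Z_j=\sum_{i<j}d_i+o_p(U)$ uniformly in $j$. So the rescaled process $\bar Z-Z$ is tight, and any limit has the form $s^2/2-E(s)$ with $E$ as stated. The last assertion holds because each $\bar\xi_j$ is independent of the earlier history.
\end{proof}

We will show that $E=0$, because otherwise the components would be larger than~\eqref{e:fixed} allows. Fix $u>0$, and let $r$ be an independent Poisson variable of mean $uN^{1/3}$. Let $\sigma_u$ be the total order of the components of $G(\beta)$ found by the first $r$ restarts, so that $\EE\sigma_u=NM_\beta(u/T)$. Let $m_u$ be the positive root of $m^2/2-\lambda m=u$.

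\begin{lemma}\label{l:clock}
We have $\EE\sigma_u\le(m_u+o(1))T$ and $Z_{n\sigma_u}=-(u+o_p(1))U$.
\end{lemma}
\begin{proof}
Fix $y>m_u$, and let $z=yN^{-1/3}$ and $h=u/T+(\beta-\alpha)z$. Then $h\chi N^{1/3}=y+(u+\lambda y+o(1))/\omega$. By Lemmas~\ref{l:tree} and~\ref{l:law}~\eqref{i:second},
\[
M_\alpha(h)\le h\chi-(1-o(1))\frac{h^2\chi^3}2+\frac{h^3\chi^5}2=N^{-1/3}\Bigl(y+\frac{u+\lambda y-y^2/2+o(1)}\omega\Bigr)<z.
\]
The first claim now follows from~\eqref{e:fixed}.

Next, $-Z_{n\sigma_u}$ is the number of vertices added by the first $r$ restarts. As before, dominate these by independent copies of $|C|$ in $G(\alpha)$. Their sum has mean $uU$ and variance at most $uN^{1/3}\chi^3=o(U^2)$. While $|S|=O(T)$, each restart falls short of its copy by at most $\chi^2|S|/N=O(\chi/\omega)$ in expectation. Since $\sigma_u=O_p(T)$, the total shortfall is $o_p(U)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:general}~\eqref{i:crit}]
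Consider a limit $W^\lambda+E$ as in Lemma~\ref{l:tight}. By Lemma~\ref{l:clock} and Fatou's lemma, its hitting time of $-u$ has mean at most $m=m_u$, for every $u>0$. Fix $s_0$, let $E_0(s)=E(\min\{s,s_0\})$, and let $\sigma$ be the hitting time of $-u$ by $W^\lambda+E_0$. Since $E_0\le E$, we have $\EE\sigma\le m$. Hence $\EE B(\sigma)=0$ and $\EE B(\sigma)^2\le m$. The definition of $\sigma$ gives
\[
B(\sigma)+E_0(\sigma)=\tfrac12(\sigma-m)(\sigma+m-2\lambda)=\tfrac12(\sigma-m)^2+(m-\lambda)(\sigma-m).
\]
Let $u\to\infty$, so that $m\to\infty$. As $\sigma\ge0$ and $E_0\le s_0^2/2$, the first equality gives $\EE(\sigma-m)^2=O(1/m)$. Taking expectations in the second then gives $\EE E_0(\sigma)\le O(1/m)$. Since $\sigma$ increases to infinity with $u$, we conclude that $E(s_0)=0$ almost surely.

Therefore $Z_{\lfloor snT\rfloor}/U$ converges to $W^\lambda$. By Lemma~\ref{l:aldous}, the starting times and orders of the components, rescaled, converge vaguely to the starting points and lengths of the excursions.

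It remains to check that no large component is found late. Fix $\delta>0$. By Lemma~\ref{l:clock}, $\PP(|C|\ge\delta T)\le2M_\beta(1/(\delta T))=O(N^{-1/3})$, so the expected number of components of order at least $\delta T$ is bounded. Each of them is missed by the first $r$ restarts with probability at most $e^{-u\delta}$, and those restarts are completed within $n\sigma_u=O_p(nT)$ steps. Letting $u\to\infty$ and then $\delta\to0$ completes the proof.
\end{proof}

\section{Discussion}\label{s:discuss}
Theorem~\ref{t:main} concerns only the orders of the components. For the hypercube, it is shown in~\cite{BBN} that the critical components also converge as metric spaces.

\begin{question}
Do the critical components of $\Perm(n)_p$, with distances scaled by $N^{-1/3}$, have the same metric scaling limit as those of the binomial random graph?
\end{question}

Assumption (A1) enters in an essential way only through the bound $m(B)^\ell=O(1)$ in the proof of Proposition~\ref{p:two}. The permutahedron lies exactly at the limit of that argument, but we know of no reason why the result should fail for larger graphs.

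\begin{question}
Does Theorem~\ref{t:general} hold if \textup{(A1)} is weakened to $\log N\le n^{O(1)}$?
\end{question}

Finally, we have located $p_c$ explicitly only up to an error of $O(n^{-2})$, which is far wider than the window. It would be interesting to compute further terms, and to find the first one at which the hexagonal faces of the permutahedron distinguish it from the hypercube.

\begin{thebibliography}{99}
\bibitem{AB87} M. Aizenman and D. J. Barsky. Sharpness of the phase transition in percolation models. \emph{Comm. Math. Phys.}, 108, 1987.
\bibitem{AN84} M. Aizenman and C. M. Newman. Tree graph inequalities and critical behavior in percolation models. \emph{J. Stat. Phys.}, 36, 1984.
\bibitem{AKS82} M. Ajtai, J. Koml\'os, and E. Szemer\'edi. Largest random component of a $k$-cube. \emph{Combinatorica}, 2, 1982.
\bibitem{A97} D. Aldous. Brownian excursions, critical random graphs and the multiplicative coalescent. \emph{Ann. Probab.}, 25, 1997.
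\bibitem{AM85} N. Alon and V. D. Milman. $\lambda_1$, isoperimetric inequalities for graphs, and superconcentrators. \emph{J. Combin. Theory Ser. B}, 38, 1985.
\bibitem{B94} R. Bacher. Valeur propre minimale du laplacien de Coxeter pour le groupe sym\'etrique. \emph{J. Algebra}, 167, 1994.
\bibitem{BR26} A. Blanc-Renaudie. Markovian renormalisation for percolation in high-dimension: Semi-decidability of mean field behavior. arXiv:2609.20764.
\bibitem{BBN} A. Blanc-Renaudie, N. Broutin, and A. Nachmias. The scaling limit of critical hypercube percolation. arXiv:2401.16365.
\bibitem{B84} B. Bollob\'as. The evolution of random graphs. \emph{Trans. Amer. Math. Soc.}, 286, 1984.
\bibitem{BKL92} B. Bollob\'as, Y. Kohayakawa, and T. {\L}uczak. The evolution of random subgraphs of the cube. \emph{Random Structures Algorithms}, 3, 1992.
\bibitem{BCHSS1} C. Borgs, J. T. Chayes, R. van der Hofstad, G. Slade, and J. Spencer. Random subgraphs of finite graphs I: The scaling window under the triangle condition. \emph{Random Structures Algorithms}, 27, 2005.
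\bibitem{BCHSS2} C. Borgs, J. T. Chayes, R. van der Hofstad, G. Slade, and J. Spencer. Random subgraphs of finite graphs II: The lace expansion and the triangle condition. \emph{Ann. Probab.}, 33, 2005.
\bibitem{BCHSS3} C. Borgs, J. T. Chayes, R. van der Hofstad, G. Slade, and J. Spencer. Random subgraphs of finite graphs III: The phase transition for the $n$-cube. \emph{Combinatorica}, 26, 2006.
\bibitem{CDE} M. Collares, J. Doolittle, and J. Erde. The evolution of random subgraphs of the permutahedron. arXiv:2404.17260.
\bibitem{DK24} S. Diskin and M. Krivelevich. Components, large and small, are as they should be I: supercritical percolation on regular graphs of growing degree. arXiv:2408.04597.
\bibitem{DMPS} H. Duminil-Copin, A. Markar, R. Panis, and G. Slade. A random walk approach to high-dimensional critical phenomena. arXiv:2605.21438.
\bibitem{DN85} R. Durrett and B. Nguyen. Thermodynamic inequalities for percolation. \emph{Comm. Math. Phys.}, 99, 1985.
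\bibitem{ER60} P. Erd\H{o}s and A. R\'enyi. On the evolution of random graphs. \emph{Publ. Math. Inst. Hungar. Acad. Sci.}, 5, 1960.
\bibitem{G99} G. Grimmett. \emph{Percolation}. Springer, second edition, 1999.
\bibitem{HN17} R. van der Hofstad and A. Nachmias. Hypercube percolation. \emph{J. Eur. Math. Soc.}, 19, 2017.
\bibitem{HuN20} T. Hulshof and A. Nachmias. Slightly subcritical hypercube percolation. \emph{Random Structures Algorithms}, 56, 2020.
\bibitem{L90} T. {\L}uczak. Component behavior near the critical point of the random graph process. \emph{Random Structures Algorithms}, 1, 1990.
\bibitem{N86} C. M. Newman. Some critical exponent inequalities for percolation. \emph{J. Stat. Phys.}, 45, 1986.
\end{thebibliography}

\end{document}
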